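\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\Ep}{E^{\partial\Omega}_{\eps}}
\newcommand{\bO}{\overline{\Omega}}
\newcommand{\dt}{\,\mathrm dt}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Surface penalization in fluid-structure interaction]{Surface penalization of contact and global weak solutions for viscoelastic solids in an incompressible fluid}
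\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider nonlinear viscoelastic solids of second grade in a three-dimensional incompressible Navier-Stokes fluid. Weak solutions were known to exist up to the first collision. We construct solutions for all times and all data of finite energy, whether or not the solids touch each other, themselves or the container. The approximations are kept out of contact by a surface penalty whose force disappears in the limit. The momentum balance holds exactly for all test fields whose strain vanishes on the self-contact set. For general test fields it contains a stress concentrated on that set, which is controlled by the energy inequality and can be made arbitrarily small.
\end{abstract}

\maketitle

\section{Introduction}

This article builds on the surface penalization of Kr\"omer and Valdman \cite{KV23} and applies it to an existence problem in fluid-structure interaction. In \cite{KV23}, a nonlocal term on the boundary of a hyperelastic body $\Omega$ is used to approximate energy minimizers subject to the Ciarlet-Ne\v{c}as condition \cite{CN87}
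\begin{equation}\label{CN}
 \int_\Omega \det\nabla y\,\mathrm dx\le |y(\Omega)|,
\end{equation}
which forbids interpenetration. Here, the body moves in a container filled with a viscous incompressible fluid. We ask whether the coupled system has weak solutions for all times, although the body may collide with the container or with itself.

Most existence results for deformable structures end at the first contact. This applies to plates and shells \cite{CDEG05,MS22}, and also to the model studied here, a nonlinear viscoelastic bulk solid of second grade, for which Bene\v{s}ov\'a, Kampschulte and Schwarzacher \cite{BKS24} constructed weak solutions up to the first collision. Viscosity prevents collisions in some smooth configurations \cite{Hi07,GH16}, but already a rigid body with a $C^{1,\alpha}$ boundary can reach the wall in finite time \cite{GVH10}.

Solutions beyond contact are available for rigid bodies \cite{SST02,Fe03}, for a beam above a two-dimensional fluid \cite{CGH21}, with test functions vanishing near the contact, and for viscoelastic solids without a fluid \cite{KR20,CGK24}. The closest result is due to Kampschulte, Muha and Trifunovi\'c \cite{KMT24}. They obtain global solutions for a bulk solid in a \emph{compressible} fluid, with a defect measure caused by concentrations of the pressure. We know of no corresponding result for an incompressible fluid; see also \cite{MT24} for a discussion of contact in this field. The particular difficulty is that the fluid domain develops cusps and may fall apart. The solenoidal extension operators normally used to prove compactness of the velocity then degenerate.

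Our main result, Theorem~\ref{thm:main}, gives global solutions in the incompressible case in three dimensions. It covers several bodies, Lipschitz reference configurations, and initial states which are already in contact.

We take three ideas from \cite{KV23}. Contact needs to be penalized only on the boundary. A finite penalty can exclude it completely. Finally, shrinking the reference domain turns any admissible state into one without contact. In Section~\ref{sec:pen} we adapt the penalty to the evolution problem by taking its logarithm. It still excludes contact, but its force tends to zero against every Lipschitz velocity field on the container (Theorem~\ref{thm:pen}). In Section~\ref{sec:conv} we combine it with a relaxed coupling which lets the fluid leak through the solid, a strategy also followed in \cite{KMT24}. Compactness of the velocity comes from Lemma~\ref{lem:divcurl}, which needs no information on the shape of the fluid domain.

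One limitation should be stated at the outset. We cannot exclude that second gradient energy concentrates where the solid touches itself. This would produce a stress $M$ on the self-contact set. It is not seen by test fields which are rigid near that set, it is absent for collisions with the container, and it can be made arbitrarily small. We do not prove that it can always be taken to be zero.

\section{A penalization term for contact}\label{sec:pen}

The container $D\subset\RR^3$ is a bounded Lipschitz domain. The reference configuration $\Omega\subset\RR^3$ is a finite union of bounded Lipschitz domains with disjoint closures, and $n$ is its outer normal. The stored energy is
\[
 E(y):=\int_\Omega W(\nabla y)+\frac{\sigma}{q}|\nabla^2y|^q\,\mathrm dx,\qquad \sigma>0,\quad q>3.
\]
We assume that $W$ is of class $C^1$ on $\{\det A>0\}$, that $W=+\infty$ elsewhere, and that
\[
 W(A)\ge c\,(\det A)^{-p}\quad\text{with some $c>0$ and $p>\tfrac{3q}{q-3}$.}
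\]
The viscosity of the solid is given by the frame-indifferent form
\[
 R_y(b,\varphi):=\mu\int_\Omega \sym(\nabla y^\top\nabla b):\sym(\nabla y^\top\nabla\varphi)\,\mathrm dx,\qquad\mu>0.
\]
Recall that $W^{2,q}(\Omega)$ embeds compactly into $C^1(\bO)$. The admissible and the contact-free deformations are
\begin{align*}
 \cY&:=\{y\in W^{2,q}(\Omega;\RR^3)\mid E(y)<\infty,\ y(\Omega)\subset\overline D,\ \text{\eqref{CN} holds}\},\\
 \cY^\circ&:=\{y\in\cY\mid y\text{ is injective on }\bO,\ y(\bO)\subset D\}.
\end{align*}
For $y\in\cY$, the fluid domain and the self-contact set are
\[
 F_y:=D\setminus y(\bO),\qquad \Sigma_y:=\{z\in D\mid z\text{ has more than one preimage in }\bO\}.
\]
In particular, $\Sigma_y$ includes contact between different bodies.

Let $\omega$ be a regularized distance to $\partial D$, that is, $\omega$ is smooth in $D$, comparable to $\dist(\cdot,\partial D)$ on $\overline D$ and has a bounded gradient \cite[Ch.~VI]{St70}. For $\eps>0$, our penalty is
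\begin{equation}\label{pen}
\begin{aligned}
 \Ep(y)&:=\eps\log(1+S(y)),\\
 S(y)&:=\int_{\partial\Omega}\int_{\partial\Omega}\frac{|x-\tilde x|^6}{|y(x)-y(\tilde x)|^6}+\int_{\partial\Omega}\frac1{\omega(y(x))^6}.
\end{aligned}
\end{equation}
Boundary integrals are taken with respect to the surface measure. As in \cite{KV23}, the double integral compares distances of boundary points before and after the deformation. Singular kernels of this type were used in \cite{KRe}.

\subsection{Consequences of an energy bound}

\begin{lem}\label{lem:basic}
For every $K>0$ there are $C,\varrho>0$ such that all $y\in\cY$ with $E(y)\le K$ satisfy $\|y\|_{W^{2,q}}\le C$, $\det\nabla y\ge1/C$, and
\begin{gather}
 |x-\tilde x|\le C|y(x)-y(\tilde x)|\quad\text{for $x,\tilde x\in\bO$ with $|x-\tilde x|<\varrho$},\label{bilip}\\
 \|b\|_{H^1(\Omega)}^2\le C\big(R_y(b,b)+\|b\|^2_{L^2(\Omega)}\big)\quad\text{for $b\in H^1(\Omega;\RR^3)$}.\label{korn}
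\end{gather}
\end{lem}

\begin{proof}
The first bound holds because $D$ is bounded. Hence $\det\nabla y$ is bounded in $C^\alpha$ with $\alpha=1-3/q$, and $(\det\nabla y)^{-p}$ is bounded in $L^1$ with $p>3/\alpha$. By \cite{HK09}, these two bounds give a uniform positive lower bound for $\det\nabla y$. A bound in $C^{1,\alpha}$ and such a lower bound imply \eqref{bilip} \cite[Lemma~3.6]{KV19}.

For \eqref{korn}, let $\beta:=\nabla y^\top b$ and $r:=2q/(q-2)<6$. Then $\|\nabla\beta-\nabla y^\top\nabla b\|_{L^2}\le C\|b\|_{L^r}$. Korn's inequality for $\beta$ gives $\|\nabla b\|_{L^2}\le C(R_y(b,b)^{1/2}+\|b\|_{L^r})$, and we conclude by interpolating $L^r$ between $L^2$ and $H^1$.
\end{proof}

\subsection{Why it is enough to look at the boundary}

The next lemma is an elementary form of a principle going back to \cite{Ba81}; see also \cite{Kr20}.

\begin{lem}\label{lem:top}
\begin{enumerate}
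\item[(i)] Every $y\in\cY$ is injective on $\Omega$, and $y(\Omega)$ is an open subset of $D$ disjoint from $y(\partial\Omega)$.
\item[(ii)] Let $y_k\in\cY$, $E(y_k)\le K$ and $y_k\to y$ in $C^1(\bO)$. Then $y\in\cY$, $E(y)\le\liminf E(y_k)$, each compact subset of $y(\Omega)$ lies in $y_k(\Omega)$ for large $k$, and $1_{F_{y_k}}\to1_{F_y}$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $y$ is a local diffeomorphism in $\Omega$. By the area formula, \eqref{CN} says that a.e.\ point has at most one preimage in $\Omega$. As $y$ is open, this then holds for every point. If $y(x)=y(\tilde x)$ with $x\in\Omega$ and $\tilde x\in\partial\Omega$, then points of $\Omega$ close to $\tilde x$ are mapped into the image of a small ball around $x$, which contradicts injectivity. Finally, an open subset of $\overline D$ lies in $D$.

(ii) The bound on $E(y)$ follows from Lemma~\ref{lem:basic} and convexity in $\nabla^2y$. For $x\in\Omega$ and small $r$, homotopy invariance of the degree shows that $y_k(B_r(x))$ contains a fixed ball around $y(x)$ for large $k$. This gives injectivity of $y$ on $\Omega$ and the statement on compact sets. The last claim follows since $|y(\partial\Omega)|=0$.
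\end{proof}

\subsection{Analysis of the penalty term}

\begin{thm}\label{thm:pen}
\begin{enumerate}
\item[(i)] A map $y\in\cY$ belongs to $\cY^\circ$ if and only if $S(y)<\infty$. The set $\cY^\circ$ is open in $W^{2,q}$. For each $K$, the set $\{y\in\cY\mid E(y)+S(y)\le K\}$ is compact in $C^1(\bO)$, and $S$ is continuously differentiable on a $C^1$-neighborhood of it.
\item[(ii)] Let $y\in\cY^\circ$ and $\varphi\in C^1(\bO;\RR^3)$ satisfy
\begin{equation}\label{lip}
 |\varphi(x)-\varphi(\tilde x)|\le L|y(x)-y(\tilde x)|,\qquad|\varphi(x)|\le L\dist(y(x),\partial D)
\end{equation}
for all $x,\tilde x\in\partial\Omega$. Then $|\langle D\Ep(y),\varphi\rangle|\le CL\eps$, where $C$ depends only on $D$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Suppose that $y(x_0)=y(\tilde x_0)$ for two different boundary points. Near $(x_0,\tilde x_0)$, the first integrand in $S$ is at least $c(|x-x_0|+|\tilde x-\tilde x_0|)^{-6}$, which is not integrable in four dimensions. If $y(x_0)\in\partial D$, the second integrand is at least $c|x-x_0|^{-6}$. Thus $S(y)<\infty$ excludes both cases, and $y\in\cY^\circ$ by Lemma~\ref{lem:top}(i).

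Conversely, by \eqref{bilip}, every $y\in\cY^\circ$ is bi-Lipschitz on $\bO$ and keeps a positive distance from $\partial D$. These properties are stable under small $C^1$-perturbations. Hence $\cY^\circ$ is open, and $S$ is finite and smooth near $y$. Compactness follows from Lemma~\ref{lem:top}(ii) and Fatou's lemma.

(ii) By \eqref{lip}, the derivative of each integrand of $S$ in direction $\varphi$ is bounded by $CL$ times that integrand. Therefore $|\langle DS(y),\varphi\rangle|\le CL\,S(y)$, and it remains to multiply by $\eps/(1+S(y))$.
\end{proof}

\begin{rem}\label{rem:log}
Condition \eqref{lip} holds if $\varphi=\xi\circ y$ on $\partial\Omega$, where $\xi$ is $L$-Lipschitz on $\RR^3$ and vanishes outside $D$. For the penalty $\eps S$, the proof of (ii) would only give a bound by the penalty energy. That energy is bounded along our approximations but is not known to vanish. This is the reason for the logarithm.
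\end{rem}

\section{Convergence of solutions}\label{sec:conv}

We write $L^rX$ for $L^r(0,T;X)$ and $H^1X$ for $H^1(0,T;X)$, where $T<\infty$ is arbitrary. Bounds may depend on $T$, and subsequences are chosen diagonally in $T$ without relabeling. A dot denotes the time derivative, $(\cdot,\cdot)$ is the $L^2$ product in space, and $e(v):=\sym\nabla v$.

\subsection{Auxiliary results: domain shrinking and compactness}

\begin{lem}[opening a gap]\label{lem:shrink}
For each $y\in\cY$ there are $y^k\in\cY^\circ$ with $y^k\to y$ in $W^{2,q}$ and $E(y^k)\to E(y)$.
\end{lem}

\begin{proof}
By \cite[Subsection~3.1]{KV23}, applied to each body, there are smooth diffeomorphisms $\Psi_k:\bO\to\Psi_k(\bO)\subset\Omega$ which converge to the identity in every $C^m$ and satisfy $y\circ\Psi_k\to y$ in $W^{2,q}$. Take $y^k:=y\circ\Psi_k$ and use Lemma~\ref{lem:basic} and Lemma~\ref{lem:top}(i).
\end{proof}

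We use the Aubin-Lions lemma in the following form.

\begin{lem}\label{lem:AL}
Let $O$ be a bounded open set with Lipschitz boundary and $w_k\rightharpoonup^*w$ in $L^\infty L^2(O)$. Suppose that $(w_k,h)\to(w,h)$ in $L^2(0,T)$ for all $h$ in a dense subset of $L^2(O)$. Then $w_k\to w$ in $L^2H^{-1}(O)$. If $(w_k)$ is also bounded in $L^2H^s(O)$ for some $s>0$, then $w_k\to w$ in $L^2L^2(O)$.
\end{lem}

\begin{proof}
The hypothesis extends to all $h\in L^2(O)$. The compact embedding $L^2\subset H^{-1}$ is a norm limit of operators of finite rank, which gives the first claim. The second follows from Ehrling's lemma.
\end{proof}

The hypothesis on $(w_k,h)$ holds whenever these functions are bounded in $W^{1,1}(0,T)$. The next lemma will take the place of global solenoidal extensions. Local compactness arguments for incompressible flows around colliding bodies were used earlier in \cite{Fe03}.

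\begin{lem}[compactness across a null set]\label{lem:divcurl}
Let $w_k\rightharpoonup^*0$ in $L^\infty L^2(\RR^3;\RR^3)$, with supports in a fixed ball. Suppose that for some $s\in(0,1)$,
\[
 \nabla w_k=g_k+r_k,\qquad (g_k)\text{ is bounded in }L^2L^2,\qquad r_k\to0\text{ in }L^2H^{s-1}.
\]
Let $\Gamma\subset[0,T]\times\RR^3$ be a compact set all of whose time slices are Lebesgue null. Assume that for every interval $I$ and ball $B$ with $\overline{I\times B}\cap\Gamma=\emptyset$,
\begin{equation}\label{local}
 (w_k,\curl h)\to0\quad\text{and}\quad(w_k,\nabla h_0)\to0\quad\text{in }L^2(I)
\end{equation}
for all $h\in C_c^\infty(B;\RR^3)$ and $h_0\in C_c^\infty(B)$. Then $w_k\to0$ in $L^2L^2$.
\end{lem}

\begin{proof}
Let $h\in C_c^\infty(\RR^3;\RR^3)$. Choose a smooth $\chi(t,z)\in[0,1]$ which equals $1$ near $\Gamma$ and is supported in the $\delta$-neighborhood of $\Gamma$. Since $\Gamma$ is compact with null slices, $m_\delta:=\sup_t|\{\chi(t,\cdot)\ne0\}|\to0$ as $\delta\to0$.

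The function $(1-\chi)h$ is a limit in $C([0,T];H^1)$ of finite sums of products $\zeta(t)\tilde h(z)$ supported in cylinders as in \eqref{local}. Hence $(w_k,\curl((1-\chi)h))\to0$ in $L^2(0,T)$. For the other part, we integrate by parts:
\[
 \|(w_k,\curl(\chi h))\|_{L^2(0,T)}\le C\|h\|_\infty m_\delta^{1/2}\|g_k\|_{L^2L^2}+C(\chi,h)\|r_k\|_{L^2H^{s-1}}.
\]
Letting $k\to\infty$ and then $\delta\to0$, we get $(w_k,\curl h)\to0$ in $L^2(0,T)$. The same argument gives $(w_k,\nabla h_0)\to0$ for all $h_0\in C_c^\infty(\RR^3)$.

Since $\Delta h=\nabla\dv h-\curl\curl h$, it follows that $(w_k,\Delta h)\to0$ in $L^2(0,T)$. The fields $\Delta h$ are dense in $L^2(\RR^3;\RR^3)$, and $(w_k)$ is bounded in $L^2H^s$. So Lemma~\ref{lem:AL} applies.
\end{proof}

\subsection{Viscoelastic solids in an incompressible fluid}

The solid has reference density $\rho>0$. The fluid has density $1$ and viscous stress $\nu e(v)$ with $\nu>0$, and it adheres to the solid and to the container. Both are subject to a force $f\in C([0,\infty)\times\overline D;\RR^3)$ per unit mass. For a motion $y$ and a fluid velocity $v$, we collect the terms of the momentum balance other than the time derivatives in
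\begin{align*}
 \cP(y,v;\varphi,\xi):={}&\langle DE(y),\varphi\rangle+R_y(\dot y,\varphi)-\rho(f\circ y,\varphi)\\
 &+\int_{F_y}\nu e(v):e(\xi)-v\otimes v:\nabla\xi-f\cdot\xi\,\mathrm dz.
\end{align*}
Here, $\langle DE(y),\varphi\rangle=\int_\Omega DW(\nabla y):\nabla\varphi+H(\nabla^2y):\nabla^2\varphi$ with $H(G):=\sigma|G|^{q-2}G$. We recall that
\begin{equation}\label{mono}
 (H(G)-H(\tilde G)):(G-\tilde G)\ge c|G-\tilde G|^q.
\end{equation}
Energy, dissipation and external power are
\begin{align*}
 \cE(y,\dot y,v)&:=\frac\rho2\|\dot y\|_{L^2(\Omega)}^2+\frac12\|v\|^2_{L^2(F_y)}+E(y),\\
 \cD(y,v)&:=R_y(\dot y,\dot y)+\nu\|e(v)\|_{L^2(F_y)}^2,\\
 \Pi(y,v)&:=\rho(f\circ y,\dot y)+(1_{F_y}f,v).
\end{align*}
Let $\Phi$ be the space of all $\varphi\in L^\infty W^{2,q}(\Omega;\RR^3)\cap H^1H^1(\Omega;\RR^3)$ which vanish for large $t$.

\begin{defn}
A pair $(\varphi,\xi)\in\Phi\times C_c^\infty([0,\infty)\times D;\RR^3)$ is \emph{admissible} for $y$ if for all $t$,
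\[
 \varphi=\xi\circ y\ \text{ on }\partial\Omega\qquad\text{and}\qquad\dv\xi=0\ \text{ on }D\setminus y(t,\Omega).
\]
\end{defn}

The second condition eliminates the pressure. We can now state the main result.

\begin{thm}\label{thm:main}
Let $y_0\in\cY$, $y_1\in L^2(\Omega;\RR^3)$ and $v_0\in L^2(D;\RR^3)$. There exist
\begin{gather*}
 y\in C([0,\infty);C^1(\bO;\RR^3))\cap L^\infty W^{2,q}\cap H^1H^1,\\
 u\in L^\infty L^2(D;\RR^3)\cap L^2H_0^1(D;\RR^3),
\end{gather*}
and a weakly$^*$ measurable family $M(t)$ of measures on $D$ with values in the symmetric positive semidefinite matrices, such that the following holds.
\begin{enumerate}
\item[(i)] We have $y(0)=y_0$ and $y(t)\in\cY$ for all $t\ge0$. For a.e.\ $t$, $\dot y=u\circ y$ in $\Omega$, $\dv u=0$ in $F_{y(t)}$, and $M(t)$ is concentrated on $\Sigma_{y(t)}$.
\item[(ii)] For every admissible pair $(\varphi,\xi)$,
\begin{multline}\label{weak}
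 \int_0^\infty\Big[-\rho(\dot y,\dot\varphi)-(1_{F_y}u,\dot\xi)+\cP(y,u;\varphi,\xi)+\int_De(\xi):\mathrm dM(t)\Big]\dt\\
 =\rho(y_1,\varphi(0))+(1_{F_{y_0}}v_0,\xi(0)).
\end{multline}
\item[(iii)] With $m(t):=\tr M(t)(D)$, for a.e.\ $t>0$,
\begin{equation}\label{energy}
 \cE(y,\dot y,u)(t)+\frac{m(t)}q+\int_0^t\cD(y,u)\le\cE(y_0,y_1,v_0)+\int_0^t\Pi(y,u).
\end{equation}
\end{enumerate}
Moreover, given $T,\delta>0$, the solution can be chosen such that $\int_0^Tm\dt\le\delta$.
\end{thm}

\begin{rem}[exact weak solutions]
The term with $M$ drops out of \eqref{weak} if $e(\xi(t))=0$ on $\Sigma_{y(t)}$ for a.e.\ $t$. Thus $(y,u)$ is an exact global weak solution for test fields which are rigid near the self-contact set, and in particular for those which vanish there. On any time interval without self-contact, $M=0$ and all admissible pairs can be used, no matter how the solid touches the container.
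\end{rem}

The theorem is proved in Subsection~\ref{ssec:proof}, after the construction of approximate solutions.

\subsection{The penalized problem}

The approximate fluid velocity $v$ is defined on all of $D$. Incompressibility and the no-slip condition on the solid are only penalized, so that \eqref{pen} alone keeps the bodies apart. On $\partial\Omega$, let
\[
 j:=\dot y-v\circ y,\qquad N:=(\cof\nabla y)n.
\]
The artificial terms are
\begin{align*}
 \cA_\eps(y,v;\varphi,\xi):={}&\langle D\Ep(y),\varphi\rangle+\eps(\nabla v,\nabla\xi)\\
 &+\frac1\eps\int_{F_y}\dv v\,\dv\xi+\frac1\eps\int_{\partial\Omega}j\cdot(\varphi-\xi\circ y)\\
 &+\frac12\int_{\partial\Omega}(j\cdot N)\,(v\cdot\xi)\circ y-\frac12\int_{F_y}(v\cdot\xi)\dv v.
\end{align*}
The last line restores the energy balance, as in Temam's treatment of slightly compressible flows \cite{Te68}. Accordingly, we set
\begin{align*}
 \cE_\eps&:=\cE+\Ep(y)+\frac\eps2\|v\|_{L^2(D)}^2,\\
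 \cD_\eps&:=\cD+\eps\|\nabla v\|^2_{L^2(D)}+\frac1\eps\|\dv v\|^2_{L^2(F_y)}+\frac1\eps\|j\|_{L^2(\partial\Omega)}^2.
\end{align*}
Let $\Xi$ be the space of all $\xi\in L^\infty W_0^{1,q}(D;\RR^3)\cap H^1L^2(D;\RR^3)$ which vanish for large $t$.

\begin{prop}\label{prop:pen}
Let $\eps>0$, $y_0\in\cY^\circ$, and let $y_1,v_0$ be as above. There exist $y\in L^\infty W^{2,q}\cap H^1H^1$ and $v\in L^\infty L^2\cap L^2H^1_0(D)$ with $y(0)=y_0$ and $y(t)\in\cY^\circ$ for all $t\ge0$, such that
\begin{multline}\label{weakeps}
 \int_0^\infty\Big[-\rho(\dot y,\dot\varphi)-\big((\eps+1_{F_y})v,\dot\xi\big)+(\cP+\cA_\eps)(y,v;\varphi,\xi)\Big]\dt\\
 =\rho(y_1,\varphi(0))+\big((\eps+1_{F_{y_0}})v_0,\xi(0)\big)
\end{multline}
for all $(\varphi,\xi)\in\Phi\times\Xi$, and for a.e.\ $t$,
\begin{equation}\label{energyeps}
 \cE_\eps(y,\dot y,v)(t)+\int_0^t\cD_\eps\le\cE_\eps(y_0,y_1,v_0)+\int_0^t\Pi.
\end{equation}
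\end{prop}

\begin{proof}
{\bf Step 1: Galerkin approximation.}
Choose increasing finite dimensional spaces $X_l\subset W^{2,q}(\Omega;\RR^3)$ containing $y_0$ and $Z_l\subset C_c^\infty(D;\RR^3)$, with unions dense in $W^{2,q}$ and $W_0^{1,q}$. We look for $y(t)\in X_l\cap\cY^\circ$ and $v(t)\in Z_l$ with
\begin{equation}\label{galerkin}
 \frac{\mathrm d}{\mathrm dt}\Big[\rho(\dot y,\varphi)+\big((\eps+1_{F_y})v,\xi\big)\Big]+(\cP+\cA_\eps)(y,v;\varphi,\xi)=0
\end{equation}
for all $(\varphi,\xi)\in X_l\times Z_l$. The initial values are $y_0$ and the $L^2$-projections of $y_1$ and $v_0$. By the transport formula
\[
 \frac{\mathrm d}{\mathrm dt}\int_{F_y}h=\int_{F_y}\dot h-\int_{\partial\Omega}(h\circ y)\,\dot y\cdot N,
\]
this is a system of ordinary differential equations with continuous coefficients and a positive definite mass matrix. It has a local solution.

After differentiating in \eqref{galerkin}, insert $(\varphi,\xi)=(\dot y(t),v(t))$. The term with $1_{F_y}$ gives $\frac{\mathrm d}{\mathrm dt}\frac12\int_{F_y}|v|^2-\frac12\int_{\partial\Omega}|v\circ y|^2\dot y\cdot N$, while
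\[
 -\int_{F_y}v\otimes v:\nabla v=\frac12\int_{F_y}|v|^2\dv v+\frac12\int_{\partial\Omega}|v\circ y|^2(v\circ y)\cdot N.
\]
The cubic terms cancel against the last line of $\cA_\eps$, and so $\frac{\mathrm d}{\mathrm dt}\cE_\eps+\cD_\eps=\Pi$. Since $|\Pi|\le C\cE_\eps^{1/2}$, both $E(y)$ and $S(y)$ stay bounded on bounded time intervals, uniformly in $l$. By Theorem~\ref{thm:pen}(i), the solution $(y_l,v_l)$ is global.

{\bf Step 2: Compactness.}
By the energy bound and \eqref{korn}, $(y_l)$ is bounded in $L^\infty W^{2,q}$, and $(\dot y_l)$ and $(v_l)$ are bounded in $L^\infty L^2\cap L^2H^1$. We pass to weak limits $y$ and $v$. The Arzel\`a-Ascoli theorem gives $y_l\to y$ in $C([0,T];C^1)$, and $y(t)\in\cY^\circ$ by Theorem~\ref{thm:pen}(i).

For fixed $\varphi$ and $\xi$ in the Galerkin spaces, \eqref{galerkin} bounds $(\dot y_l,\varphi)$ and $((\eps+1_{F_{y_l}})v_l,\xi)$ in $W^{1,1}(0,T)$. By Lemma~\ref{lem:AL}, $\dot y_l\to\dot y$ in $L^2L^2$, and $(\eps+1_{F_{y_l}})v_l\to(\eps+1_{F_y})v$ in $L^2H^{-1}$. Pairing the latter with $v_l$, we find that $\iint(\eps+1_{F_{y_l}})|v_l-v|^2\to0$. By interpolation, the traces of $\dot y_l$ and $v_l\circ y_l$ converge strongly in $L^2L^2(\partial\Omega)$.

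Next, let $0\le\zeta\in C_c^\infty(0,\infty)$. Test \eqref{galerkin} with $\xi=0$ and $\varphi=\zeta(y_l-y^\sharp)$, where $y^\sharp$ is smooth in time with values in a fixed $X_{l_0}$, and integrate in time. All terms except the one with $H$ converge as $l\to\infty$. Their limits tend to zero as $y^\sharp\to y$ in $L^qW^{2,q}\cap H^1H^1$. Hence $\iint\zeta H(\nabla^2y_l):\nabla^2(y_l-y)\to0$, and \eqref{mono} yields $y_l\to y$ in $L^qW^{2,q}$.

{\bf Step 3: Limit.}
We now obtain \eqref{weakeps} for test functions which are smooth in time with values in a Galerkin space, and \eqref{energyeps} follows by lower semicontinuity. Any pair in $\Phi\times\Xi$ can be approximated by such functions in $L^rW^{2,q}\cap H^1H^1$ and $L^rW^{1,q}_0\cap H^1L^2$, respectively, for all $r<\infty$. This suffices because $v\in L^4L^3(D)$ and $v\circ y\in L^4L^2(\partial\Omega)$.
\end{proof}

\subsection{Removing the penalization}\label{ssec:proof}

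\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\bf Step 1: Uniform bounds.}
Approximate $y_0$ by $y_0^k\in\cY^\circ$ as in Lemma~\ref{lem:shrink}, and choose $\eps_k\to0$ such that $\eps_k\log(1+S(y_0^k))\to0$. Then $\cE_{\eps_k}(y_0^k,y_1,v_0)\to\cE(y_0,y_1,v_0)$. Let $(y_k,v_k)$ be the corresponding solutions from Proposition~\ref{prop:pen}, and write $F_k$, $j_k$, $N_k$ for the associated quantities.

By \eqref{energyeps} and Lemma~\ref{lem:basic}, the following sequences are bounded:
\begin{gather*}
 y_k\text{ in }L^\infty W^{2,q},\qquad\dot y_k\text{ and }\sqrt{\eps_k}\,v_k\text{ in }L^\infty L^2\cap L^2H^1,\\
 1_{F_k}v_k\text{ in }L^\infty L^2,\qquad1_{F_k}e(v_k)\text{ and }\eps_k^{-1/2}1_{F_k}\dv v_k\text{ in }L^2L^2,\\
 \eps_k^{-1/2}j_k\text{ and }v_k\circ y_k=\dot y_k-j_k\text{ in }L^2L^2(\partial\Omega).
\end{gather*}
For a subsequence, $y_k\to y$ in $C([0,T];C^1)$ and weakly in the spaces above. We have $y(0)=y_0$ and $y(t)\in\cY$. By Lemma~\ref{lem:top}(ii), every compact subset of the relatively open set
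\[
 \mathcal S:=\{(t,z)\mid z\in y(t,\Omega)\}
\]
is covered by the $k$-th solid for large $k$.

Suppose that $(\varphi,\xi)\in\Phi\times\Xi$ vanishes for $t\ge T$ and satisfies
\begin{equation}\label{compat}
 \varphi=\xi\circ y_k\text{ on }\partial\Omega,\qquad\dv\xi=0\text{ in }F_k,\qquad\text{\eqref{lip} with $y=y_k$.}
\end{equation}
Then the two terms of $\cA_{\eps_k}$ with the factor $1/\eps_k$ vanish. The bounds above and Theorem~\ref{thm:pen}(ii) give
\begin{multline}\label{artificial}
 \int_0^T|\cA_{\eps_k}(y_k,v_k;\varphi,\xi)|+\eps_k|(v_k,\dot\xi)|\dt\\
 \le C\sqrt{\eps_k}\,\big(L+\|\xi\|_{L^\infty W^{1,q}}+\|\dot\xi\|_{L^2L^2}\big).
\end{multline}

{\bf Step 2: The joint velocity field.}
Define $u_k:=v_k$ in $F_k$, $u_k:=\dot y_k\circ y_k^{-1}$ in $y_k(\Omega)$ and $u_k:=0$ outside $D$. This sequence is bounded in $L^\infty L^2(\RR^3)$; let $u$ be a weak$^*$ limit. In the sense of distributions on $\RR^3$, $e(u_k)=e_k+J_k$. Here $e_k$ is the piecewise symmetric gradient, which is bounded in $L^2L^2$, and the jump part is
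\[
 \langle J_k,G\rangle=-\int_{\partial\Omega}\sym(j_k\otimes N_k):G\circ y_k.
\]

Let $s:=\frac3{2q}\in(0,\frac12)$. Composition with $y_k$ is uniformly bounded from $L^2(\RR^3)$ to $L^2(\Omega)$ and from $H^1(\RR^3)$ to $H^1(\Omega)$, hence also on $H^{1-s}$. Since $1-s>\frac12$, the trace theorem gives $\|J_k\|_{L^2H^{s-1}}\le C\sqrt{\eps_k}$.

The identity $\Delta w=2\dv e(w)-\nabla\tr e(w)$ shows that $\nabla w=\mathcal Te(w)$ for $w\in L^2(\RR^3;\RR^3)$, with a bounded Fourier multiplier $\mathcal T$. Thus
\begin{equation}\label{split}
 \nabla u_k=\mathcal Te_k+\mathcal TJ_k,
\end{equation}
where the first term is bounded in $L^2L^2$ and the second tends to zero in $L^2H^{s-1}$. It follows that $u\in L^2H_0^1(D)$ and $e_k\rightharpoonup e(u)$. Moreover, by the Sobolev embedding of $H^s$,
\begin{equation}\label{integr}
 (u_k)\text{ is bounded in }L^2L^{2q'},\qquad q':=\tfrac q{q-1}.
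\end{equation}
From the bounds of Step~1 we get $\dv u=0$ in $F_y$. Passing to the limit in $\int_{y_k(\Omega)}u_k\cdot h=\int_\Omega\dot y_k\cdot(h\circ y_k)\det\nabla y_k$ for continuous $h$, we get $\dot y=u\circ y$.

{\bf Step 3: Strong convergence of the velocities.}
Test \eqref{weakeps} with $\xi=0$ and $\zeta(t)\varphi(x)$, where $\varphi\in C_c^\infty(\Omega;\RR^3)$. Then $\cA_{\eps_k}=0$, and $(\dot y_k,\varphi)$ is bounded in $W^{1,1}(0,T)$. Lemma~\ref{lem:AL} yields $\dot y_k\to\dot y$ in $L^2L^2$. Consequently, $1_{y_k(\Omega)}u_k\to1_{y(\Omega)}u$ in $L^2L^2$, because by the change of variables formula the norms converge as well.

We apply Lemma~\ref{lem:divcurl} to $w_k:=u_k-u$, using \eqref{split} and
\[
 \Gamma:=\{(t,z)\mid 0\le t\le T,\ z\in y(t,\partial\Omega)\cup\partial D\}.
\]
A closed cylinder $\overline{I\times B}$ disjoint from $\Gamma$ lies outside the container, in $\mathcal S$, or in the fluid. In the first two cases, $w_k\to0$ strongly on it.

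In the third case, $\overline B\subset F_k(t)$ for $t\in I$ and large $k$. Then $(w_k,\nabla h_0)=-(\dv v_k,h_0)\to0$ in $L^2(I)$. Next, test \eqref{weakeps} with $\varphi=0$ and $\xi=\zeta(t)\curl h$. The terms with $1/\eps_k$ vanish, so $(v_k,\curl h)$ is bounded in $W^{1,1}(I)$. It therefore converges in $L^2(I)$ to its weak limit $(u,\curl h)$. This proves \eqref{local}, and hence
\begin{equation}\label{strong}
 u_k\to u\quad\text{in }L^2L^2(D).
\end{equation}

{\bf Step 4: Strong convergence of $\nabla^2y_k$ away from contact.}
Call $(t_0,x_0)\in(0,\infty)\times\bO$ \emph{regular} if $y(t_0,x_0)\in D\setminus\Sigma_{y(t_0)}$. By Lemma~\ref{lem:top}(i), this holds whenever $x_0\in\Omega$. We claim that $\nabla^2y_k\to\nabla^2y$ in $L^q$ near every regular point. As in \cite{BKS24}, we use a monotonicity argument.

We will construct pairs $(\varphi_k,\xi_k)\in\Phi\times\Xi$, supported in a fixed compact time interval in $(0,\infty)$, which satisfy \eqref{compat} with a fixed $L$ and
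\begin{equation}\label{minty}
 \varphi_k=\zeta\chi\,(y_k-y-\alpha_ka),\qquad\xi_k\to0\text{ in }L^\infty W^{1,q},\qquad\|\dot\xi_k\|_{L^2L^2}\le C.
\end{equation}
Here $\zeta(t)\ge0$ and $\chi(x)\ge0$ are smooth cut-off functions with $\zeta(t_0)\chi(x_0)>0$, $a\in\RR^3$, and the functions $\alpha_k(t)$ tend to zero uniformly and are bounded in $H^1$.

Given such pairs, $\varphi_k\to0$ in $L^\infty C^1$, and $\dot\varphi_k$ and $\dot\xi_k$ tend to zero weakly in $L^2L^2$. Insert them in \eqref{weakeps}. The terms with time derivatives tend to zero by Step~3, the convective term by \eqref{integr}, and the artificial terms by \eqref{artificial}. All other terms not involving $H$ tend to zero by the bounds of Step~1. We are left with
\[
 \iint\zeta\chi\,H(\nabla^2y_k):\nabla^2(y_k-y)\to0,
\]
and \eqref{mono} proves the claim.

If $x_0\in\Omega$, take $\chi\in C_c^\infty(\Omega)$, $\alpha_k=0$ and $\xi_k=0$. Now let $x_0\in\partial\Omega$. Extend $y_k$ and $y$ to $\RR^3$ by Stein's operator \cite[Ch.~VI]{St70}, without changing notation. The extensions are bounded in $L^\infty W^{2,q}\cap H^1H^1$ and converge in $C([0,T];C^1_{\rm loc})$.

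Choose a ball $B$ around $x_0$ and an interval $I$ around $t_0$ such that $\nabla y_k$ is close to $A:=\nabla y(t_0,x_0)$ on $I\times B$ for large $k$. Then the maps $y_k(t)$ are uniformly bi-Lipschitz on $B$. By regularity, $y(t_0,x_0)$ does not belong to the compact set $y(t_0,\bO\setminus B)\cup\partial D$. After shrinking $I$, we can therefore find a neighborhood $U\subset B$ of $x_0$ such that for $t\in I$ and large $k$,
\begin{equation}\label{sep}
 |y_k(t,x)-y_k(t,\tilde x)|\ge c|x-\tilde x|,\qquad\dist(y_k(t,x),\RR^3\setminus D)\ge c
\end{equation}
for all $x\in U$ and $\tilde x\in\bO$.

We take $U$ to be a cylinder in which $\partial\Omega$ is a Lipschitz graph in some direction $e$, so that $U^-:=U\setminus\bO$ is a Lipschitz domain and $n\cdot e\ge c$ on $\partial\Omega\cap U$. Let $a:=Ae$. Since $(\cof A)^\top a=(\det A)e$, we have $a\cdot N_k\ge c>0$ on $\partial\Omega\cap U$ if $B$ and $I$ are small enough. For $\zeta\in C_c^\infty(I)$ and $\chi\in C_c^\infty(U)$, define $\varphi_k$ on $\RR^3$ by \eqref{minty}, with
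\[
 \alpha_k:=\int_{\partial\Omega}\chi(y_k-y)\cdot N_k\Big/\int_{\partial\Omega}\chi\,a\cdot N_k.
\]
Then $\alpha_k\to0$ uniformly on $I$. The Piola identity gives $\int_{\partial\Omega}h\cdot N_k=\int_\Omega\cof\nabla y_k:\nabla h$, which shows that $\alpha_k$ is bounded in $H^1(I)$. Condition \eqref{lip} follows from \eqref{sep}.

By the choice of $\alpha_k$, the function
\[
 d_k:=\dv\big((\cof\nabla y_k)^\top\varphi_k\big)=\cof\nabla y_k:\nabla\varphi_k
\]
has mean zero on $U^-$. It tends to zero uniformly, and $\dot d_k$ is bounded in $L^2L^2$. On a bounded Lipschitz domain, Bogovski\u{\i}'s operator is a right inverse of the divergence which maps $L^r$-functions with mean zero boundedly into $W_0^{1,r}$, for all $1<r<\infty$ \cite[Sec.~III.3]{Ga11}. Let $\beta_k$ be the image of $d_k$ under this operator on the fixed domain $U^-$, extended by zero. Then $\beta_k\to0$ in $L^\infty W^{1,q}$, and $\dot\beta_k$ is bounded in $L^2H^1$. Define
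\[
 \xi_k\circ y_k:=\theta_k:=\varphi_k-\frac{\nabla y_k\,\beta_k}{\det\nabla y_k}\quad\text{on }U,\qquad\xi_k:=0\quad\text{outside }y_k(U).
\]
By \eqref{sep}, $\xi_k\circ y_k=\varphi_k$ on $\bO$. On $U^-$, the Piola identity gives $(\det\nabla y_k)(\dv\xi_k)\circ y_k=d_k-\dv\beta_k=0$. Thus \eqref{compat} holds.

Since $q>3$, $\theta_k\to0$ in $L^\infty W_0^{1,q}(U)$, and so $\xi_k\to0$ in $L^\infty W^{1,q}_0(D)$. Moreover, $\dot\theta_k$ is bounded in $L^2L^2$, and
\[
 \dot\xi_k\circ y_k=\dot\theta_k-(\nabla\xi_k\circ y_k)\dot y_k.
\]
This chain rule is justified by mollifying $y_k$ and $\theta_k$ in time. The last product is bounded in $L^2L^2$, because its factors are bounded in $L^\infty L^q$ and $L^2L^6$. This completes the construction.

{\bf Step 5: The limit equation.}
By Step~4 we may assume that $\nabla^2y_k\to\nabla^2y$ a.e. Hence $H(\nabla^2y_k)\rightharpoonup^*H(\nabla^2y)$ in $L^\infty L^{q'}$. The matrices
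\[
 Q(y_k):=\sigma|\nabla^2y_k|^{q-2}\sum_{i,l}\partial_{il}y_k\otimes\partial_{il}y_k
\]
are bounded in $L^\infty L^1$. A subsequence converges weakly$^*$ to $Q(y)\,\mathrm dx+\hat M(t)$, where $\hat M(t)$ is a measure on $\bO$. It is positive semidefinite by Fatou's lemma, and it vanishes near all regular points by Step~4. Let $M(t)$ be the restriction to $D$ of the image of $\hat M(t)$ under $y(t)$. Then $M(t)$ is concentrated on $\Sigma_{y(t)}$, and (i) is proved.

Since $\tr Q(y_k)=\sigma|\nabla^2y_k|^q$, we obtain (iii) by integrating \eqref{energyeps} against nonnegative functions of time, dropping the artificial terms on its left-hand side and using lower semicontinuity.

Let $(\varphi,\xi)$ be admissible, and assume first that $\dv\xi$ has compact support in $\mathcal S$. The function $\psi:=\varphi-\xi\circ y\in\Phi$ vanishes on $\partial\Omega$. Put $\varphi_k:=\xi\circ y_k+\psi$. For large $k$, the pair $(\varphi_k,\xi)$ satisfies \eqref{compat}, so by \eqref{artificial} the artificial terms in \eqref{weakeps} tend to zero. Step~3 gives $\dot\varphi_k\to\dot\varphi$ in $L^2L^2$, and $\nabla\varphi_k\to\nabla\varphi$ uniformly. The fluid terms converge by \eqref{strong} and $e_k\rightharpoonup e(u)$. Finally,
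\[
 H(\nabla^2y_k):\nabla^2(\xi\circ y_k)=Q(y_k):(\nabla\xi\circ y_k)+H(\nabla^2y_k):G_k,
\]
where $G_k:=(\nabla^2\xi\circ y_k)[\nabla y_k,\nabla y_k]$ converges uniformly. This produces the term with $M$, and \eqref{weak} follows.

{\bf Step 6: General admissible pairs.}
In general, $g:=\dv\xi$ only vanishes outside $\mathcal S$. Take $\vartheta\in C_c^\infty(\RR)$ with $\vartheta=1$ near $0$, and let $g_l:=g\,\vartheta(lg)$. Then $g-g_l$ has compact support in $\mathcal S$. Moreover, $g_l\to0$ in $W^{1,r}((0,\infty)\times D)$ for all $r<\infty$, since the space-time gradient of $g$ vanishes a.e.\ on $\{g=0\}$.

Using a partition of unity in time, choose a smooth function $b$ with support in $\mathcal S$ and $\int_Db(t)=1$ for all $t$. Bogovski\u{\i}'s operator $\mathcal B$ on $D$ also preserves $C_c^\infty$ and is bounded from $W_0^{1,r}$ to $W_0^{2,r}$, on functions with mean zero \cite[Sec.~III.3]{Ga11}. Set
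\[
 \xi_l:=\xi-\mathcal B\Big(g_l-b\int_Dg_l\Big).
\]
Step~5 applies to $(\xi_l\circ y+\psi,\xi_l)$. For all $r<\infty$, we have $\xi_l\to\xi$ in $L^rW^{2,r}$ and $\dot\xi_l\to\dot\xi$ in $L^rW^{1,r}$. So we can pass to the limit in \eqref{weak}, which proves (ii).

{\bf Step 7: Making $M$ small.}
We restart the solution whenever $m$ becomes too large. A similar device is used for the Euler system in \cite{FLY25}. By Gronwall's lemma, there is a constant $C_T$ such that for every triple satisfying (i)--(iii), the right-hand side of \eqref{energy} is at most $C_T/q$ on $[0,T]$. In particular, $m\le C_T$.

Fix $\delta',h>0$. Let $\tau_0$ be the last restart time, initially $0$. If $m\le\delta'$ a.e.\ in $(\tau_0,T)$, we stop. Otherwise, let $t^*$ be the essential infimum of $\{t\in(\tau_0,T)\mid m(t)>\delta'\}$. Choose $\tau\in(t^*,\min\{t^*+h,T\})$ with $m(\tau)>\delta'$, such that $\tau$ is a Lebesgue point of $t\mapsto(\dot y,1_{F_y}u)\in L^2\times L^2$ and the energy inequality obtained so far holds at $\tau$. On $[\tau,\infty)$, replace the solution by one given by Steps~1--6 for the data $(y(\tau),\dot y(\tau),u(\tau))$. This is possible because those steps allow contact at the initial time.

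The new triple again satisfies (i) and (ii). Indeed, multiply an admissible pair by cut-off functions of time increasing to $1_{[0,\tau)}$ and insert it in the old equation. In the limit this gives the terms $\rho(\dot y(\tau),\varphi(\tau))+(1_{F_y}u(\tau),\xi(\tau))$, which cancel the initial terms of the new equation.

For $t>\tau$, \eqref{energy} holds with an additional $m(\tau)/q>\delta'/q$ on the left. These gains add up, so there are at most $C_T/\delta'$ restarts. The final solution satisfies
\[
 \int_0^Tm\dt\le\delta'T+C_T^2h/\delta',
\]
which is at most $\delta$ if we choose first $\delta'$ and then $h$ small enough.
\end{proof}

\subsection{Remarks on the result}

\begin{rem}[initial velocities]
No compatibility of $y_1$ and $v_0$ is required. They are attained in the sense of \eqref{weak}, that is, when tested with admissible pairs.
\end{rem}

\begin{rem}[what happens at contact]
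Since $u\in L^2H_0^1(D)$, the no-slip condition persists at contact. The convergence \eqref{strong} holds in the whole container, so no kinetic energy concentrates in the thin fluid layers. By Theorem~\ref{thm:pen}(ii), the penalty leaves no force in \eqref{weak} either. The only possible remainder is $M$, and being a symmetric stress, it exerts no net force or torque.
\end{rem}

\begin{rem}[open questions]
The construction in Step~4 needs room for a solenoidal extension next to the boundary, and it fails at points of contact. Showing that $M=0$ would presumably require finer estimates for the fluid layer between two nearly touching surfaces. We make no claim about uniqueness, or about whether the bodies separate again after a collision.
\end{rem}

\end{document}
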